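\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\weyl}{\operatorname{W}}
\newcommand{\bach}{\operatorname{B}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ol}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\textbf{Remark}}
\numberwithin{equation}{section}

\title{Bach-pinched metrics via products of hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Placing a product of two hyperbolic surfaces inside a coordinate ball, we give a short proof of the theorem of Branca, Catino and Dameno that every closed four-manifold carries a smooth metric of constant negative scalar-Bach curvature.
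\end{abstract}

\maketitle

\section{Introduction}

The curvature of a Riemannian manifold $(M,g)$ of dimension $n\geq3$ is determined by the \emph{Weyl tensor} $\weyl_g$, the \emph{Ricci tensor} $\ric_g$ and the \emph{scalar curvature} $S_g$. Some conditions on these quantities restrict the topology of a closed manifold, such as positive scalar curvature \cite{GL} or local conformal flatness \cite{Kuiper}. Others can always be achieved: this is so for $S_g\equiv-1$, by Aubin \cite{Aubin}, and for $\ric_g<0$, by Lohkamp \cite{Lohkamp}. A negative scalar curvature can even be made to dominate any fixed multiple of $\abs{\weyl_g}_g$, as shown by Seshadri \cite{Seshadri} for orientable four-manifolds and by Catino \cite{Catino} in general.

This note concerns the same question for the \emph{Bach tensor} $\bach_g$ \cite{Bach} of a four-manifold, whose components in an orthonormal frame are $B_{ij}=W_{ikjl,lk}+\frac12R_{kl}W_{ikjl}$. We need two classical facts about it (see \cite{CM,Derd}). The first is the expression
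\begin{equation}\label{bach}
2B_{ij}=\Delta R_{ij}-\frac13\nabla_i\nabla_jS-\frac16(\Delta S)g_{ij}
+2R_{kl}R_{ikjl}-\frac23SR_{ij}-\frac12\Big(\abs{\ric}^2-\frac{S^2}{3}\Big)g_{ij},
\end{equation}
which shows in particular that $\bach_g=0$ when $g$ is Einstein. The second is conformal covariance: for every smooth $u>0$,
\begin{equation}\label{cov}
\bach_{u^2g}=u^{-2}\bach_g.
\end{equation}

We give a new proof of the following result.

\begin{theorem}[Branca--Catino--Dameno \cite{BCD}]\label{main}
Let $M$ be a closed smooth four-manifold and let $t\in\RR$. Then $M$ carries a smooth Riemannian metric $g$ such that
\[
S_g+t\abs{\bach_g}_g^{\frac12}\equiv-1.
\]
\end{theorem}

For $t=\varepsilon^{-1/2}$ the equation gives $-S_g>\varepsilon^{-1/2}\abs{\bach_g}_g^{1/2}$, and hence the existence of \emph{Bach-pinched} metrics.

\begin{cor}[\cite{BCD}]\label{pinch}
Given $\varepsilon>0$, every closed smooth four-manifold carries a smooth metric $g$ with $S_g<0$ and $\abs{\bach_g}_g<\varepsilon S_g^2$ everywhere.
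\end{cor}

The proof in \cite{BCD} starts from a metric with nowhere vanishing Bach tensor, supplied by a theorem of Catino, Dameno and Mastrolia \cite{CDM}. It then applies Aubin's deformation $g+df\otimes df$ on many small balls, and most of the work goes into estimating the Bach tensor of the deformed metric.

Our argument needs neither those estimates nor \cite{CDM}. The product of a closed hyperbolic surface and the hyperbolic plane is Einstein, and it is diffeomorphic to an open subset of $\RR^4$. It also carries an explicit compactly supported function on which the quadratic form of the conformal Laplacian is negative. We copy the metric near the support of this function into a chart of $M$ and extend it in any way. The Bach tensor vanishes on the support, and the rest of $M$ does not enter the computation. A dimension count then removes the zeros of the Bach tensor by an arbitrarily small perturbation, and a conformal change finishes the proof.

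The closest precedent is the work of Seshadri \cite{Seshadri}, to whom we owe the idea of inserting a product with a hyperbolic factor without changing the manifold. He treats the Weyl tensor by gluing in a circle times a hyperbolic knot complement of large volume. For the scalar curvature alone, embedded products already appear in B\'erard-Bergery's proof of Aubin's theorem (see \cite[Chapter 4]{Besse}). As in \cite{BCD}, the conformal step follows Gursky's modification \cite{Gursky} of the Yamabe problem, in the classical negative case (cf.\ \cite{KW}). The dimension count is the standard parametric transversality argument \cite[Chapter 3]{Hirsch}; see \cite{Angulo} for an application of transversality to the Weyl tensor. Both steps are proved below.

Throughout, $M$ is a closed four-manifold, not necessarily orientable, metrics are smooth, and $t\in\RR$ is fixed. Working on one component at a time, we assume that $M$ is connected.

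\section{The scalar-Bach curvature}

Following \cite{BCD}, we call $F_g:=S_g+t\abs{\bach_g}_g^{1/2}$ the \emph{scalar-Bach curvature} of $g$. By \eqref{cov} we have $\abs{\bach_{u^2g}}_{u^2g}=u^{-4}\abs{\bach_g}_g$. Together with $S_{u^2g}=u^{-3}(-6\Delta_gu+S_gu)$, this gives
\begin{equation}\label{conf}
F_{u^2g}=u^{-3}\left(-6\Delta_gu+F_gu\right).
\end{equation}
The associated quadratic form on $H^1(M)$ is
\[
Q_g(v):=\int_M\left(6\abs{\nabla v}_g^2+F_gv^2\right)dV_g.
\]

\begin{lemma}\label{l-conf}
Suppose that $\bach_g$ vanishes nowhere and that $Q_g(v)<0$ for some $v\in H^1(M)$. Then $F_{u^2g}\equiv-1$ for some smooth $u>0$.
\end{lemma}

\begin{proof}
The function $F=F_g$ is smooth because $\bach_g$ has no zeros. On $H^1(M)\subset L^4(M)$ consider
\[
J(u):=\int_M\Big(6\abs{\nabla u}^2+Fu^2+\frac12u^4\Big)dV_g\geq-\frac12\int_MF^2\,dV_g.
\]
Since $J(sv)<0$ for small $s>0$, we have $\inf J<0$. Fix $K>0$ with $K^2\geq-F$ on $M$. At each point $Fs^2+\frac12s^4$ is increasing for $s\geq K$, so replacing $u$ by $\min\{\abs{u},K\}$ does not increase $J$. Thus there is a minimizing sequence with values in $[0,K]$. It is bounded in $H^1(M)$, so a subsequence converges weakly and almost everywhere. By weak lower semicontinuity and dominated convergence, the limit $u$ is a minimizer. Hence $0\leq u\leq K$, $u\not\equiv0$, and $u$ is a weak solution of
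\[
-6\Delta_gu+Fu=-u^3.
\]
As $u$ is bounded and $F$ is smooth, elliptic regularity shows that $u$ is smooth, and the strong maximum principle gives $u>0$. Now apply \eqref{conf}.
\end{proof}

\section{A generic metric deformation}

We show that the first hypothesis of Lemma \ref{l-conf} holds after a small perturbation. Given a metric $g$ and a point $p$, take coordinates $x^1,\dots,x^4$ centered at $p$ with $g_{ij}(p)=\delta_{ij}$, and a cutoff function $\chi$ supported in the chart and equal to $1$ near $p$. Consider the tensors
\begin{equation}\label{def}
h_A:=\chi\,(x^1)^4A_{ij}\,dx^i\otimes dx^j,
\end{equation}
where $A$ is a constant symmetric trace-free matrix whose first row is zero. Such matrices correspond to symmetric trace-free $3\times3$ matrices, so the tensors $h_A$ form a vector space $H_p$ of dimension five. A short computation, given in Section \ref{s-comp}, yields
\begin{equation}\label{var}
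\bach_{g+h_A}(p)=\bach_g(p)-6A.
\end{equation}
So the Bach tensor can be moved in five independent directions, one more than the dimension of $M$.

\begin{lemma}\label{l-gen}
Every metric $g$ on $M$ is a $C^\infty$ limit of metrics with nowhere vanishing Bach tensor.
\end{lemma}

\begin{proof}
By \eqref{var}, the differential at $h=0$ of the map $H_p\ni h\mapsto\bach_{g+h}(q)$ has rank five when $q=p$, and hence for all $q$ in a neighborhood of $p$. Cover $M$ by finitely many such neighborhoods, corresponding to points $p_1,\dots,p_m$, and set
\[
H:=H_{p_1}+\dots+H_{p_m},\qquad N:=\dim H.
\]
For every $q\in M$, the map $H\ni h\mapsto\bach_{g+h}(q)$ has rank at least five at $h=0$. This is an open condition on $(q,h)$ and $M$ is compact. It therefore holds on $M\times U$, for some open neighborhood $U$ of $0$ in $H$ on which $g+h$ is positive definite. Let
\[
Z:=\{(q,h)\in M\times U:\ \bach_{g+h}(q)=0\}.
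\]
Near any point of $Z$, five of the coordinate components of $\bach_{g+h}(q)$ are smooth functions of $(q,h)$ with independent differentials. Their common zero set is a submanifold of dimension $4+N-5=N-1$, and countably many such submanifolds cover $Z$. A smooth image of an $(N-1)$-manifold in $\RR^N$ has measure zero, so the projection of $Z$ to $U$ has measure zero. In particular there are arbitrarily small $h\in U$ outside this projection, and for these $\bach_{g+h}$ has no zeros.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection*{Step 1}
Let $\Sigma\subset\RR^3$ be a closed surface of genus two and let $D\subset\RR^2$ be the open unit disc. A tubular neighborhood of $\Sigma$ in $\RR^3$ is diffeomorphic to $\Sigma\times\RR$. Hence $\Sigma\times D\cong\Sigma\times\RR^2$ is diffeomorphic to an open subset of $\RR^4$, and through a chart we regard it as an open subset of $M$.

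Choose a metric $g_\Sigma$ of curvature $-1$ on $\Sigma$, and equip $\Sigma\times D$ with
\[
g_E:=g_\Sigma+\frac{4\abs{dz}^2}{(1-\abs{z}^2)^2},\qquad z=(z_1,z_2)\in D.
\]
Both factors have curvature $-1$, so $\ric_{g_E}=-g_E$. Therefore $\bach_{g_E}=0$ and $F_{g_E}=S_{g_E}=-4$, whatever the value of $t$.

\subsection*{Step 2}
For $0<r<1$, consider the Lipschitz function $v_r:=\max\{r^2-\abs{z}^2,0\}$, which has compact support in $\Sigma\times D$. Since the Dirichlet integral on a surface is conformally invariant,
\[
\int_{\Sigma\times D}\left(6\abs{\nabla v_r}_{g_E}^2-4v_r^2\right)dV_{g_E}
=\operatorname{Area}(\Sigma)\int_{\abs{z}<r}\left[24\abs{z}^2-16\bigg(\frac{r^2-\abs{z}^2}{1-\abs{z}^2}\bigg)^{2}\right]dz_1dz_2.
\]
The fraction lies in $[0,1]$ and tends pointwise to $1$ as $r\to1$. The last integral thus tends to
\[
\int_D\left(24\abs{z}^2-16\right)dz_1dz_2=12\pi-16\pi<0.
\]
Fix $r$ for which it is negative, and let $v$ be the extension of $v_r$ by zero to $M$. Using a partition of unity, take any metric $g_0$ on $M$ that equals $g_E$ near the support of $v$. Then
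\[
Q_{g_0}(v)<0.
\]

\subsection*{Step 3}
With $v$ and $t$ fixed, $Q_g(v)$ depends continuously on $g$ in the $C^4$ topology, because $F_g$ is a continuous function of the $4$-jet of $g$. Lemma \ref{l-gen} therefore gives a metric $g_1$ near $g_0$ such that $\bach_{g_1}$ vanishes nowhere and $Q_{g_1}(v)<0$. By Lemma \ref{l-conf}, some smooth metric $g=u^2g_1$ satisfies $F_g\equiv-1$. \qed

\begin{rem}
The metric $g_0$ does not depend on $t$, and its conformal class contains metrics as in Corollary \ref{pinch} for every $\varepsilon>0$. Indeed, let $t=\varepsilon^{-1/2}$ and choose a smooth function $F\geq F_{g_0}$, so close to $F_{g_0}$ that $\int_M(6\abs{\nabla v}^2+Fv^2)\,dV_{g_0}<0$. The proof of Lemma \ref{l-conf} gives a smooth $u>0$ with $-6\Delta_{g_0}u+Fu=-u^3$, and then $F_{u^2g_0}\leq-1$ by \eqref{conf}. In particular, Corollary \ref{pinch} does not require Lemma \ref{l-gen}.
\end{rem}

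\section{Computation of the deformed Bach tensor}\label{s-comp}

It remains to verify \eqref{var}. Let $h=h_A$ be as in \eqref{def}. We work near $p$, where $\chi=1$ and $\ol g:=g+h$ is a metric, and we mark the quantities of $\ol g$ with a bar. In coordinates,
\[
R_{ij}=\frac12g^{kl}\left(\partial_i\partial_kg_{jl}+\partial_j\partial_kg_{il}-\partial_i\partial_jg_{kl}-\partial_k\partial_lg_{ij}\right)+P_{ij}(g,\partial g),
\]
where the $P_{ij}$ are universal smooth functions. We have $h=O(\abs{x}^4)$, $\partial h=O(\abs{x}^3)$, $\partial^2h=O(\abs{x}^2)$ and $g^{kl}=\delta_{kl}+O(\abs{x})$. Summing over repeated indices, we obtain
\[
\ol R_{ij}-R_{ij}=\frac12\left(\partial_i\partial_kh_{jk}+\partial_j\partial_kh_{ik}-\partial_i\partial_jh_{kk}-\partial_k\partial_kh_{ij}\right)+O(\abs{x}^3).
\]
The conditions on $A$ give $h_{kk}=0$ and $\partial_kh_{jk}=4(x^1)^3A_{j1}=0$, so only the last term in parentheses survives. Using $A_{kk}=0$ once more to take the trace, we find
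\begin{equation}\label{ricvar}
\ol R_{ij}-R_{ij}=-6(x^1)^2A_{ij}+O(\abs{x}^3),\qquad \ol S-S=O(\abs{x}^3).
\end{equation}
The remainders are smooth, so their derivatives of order at most two vanish at $p$.

The metrics $g$ and $\ol g$ have the same $3$-jet at $p$. Hence, at $p$, they have the same curvature tensor and define the same second covariant derivative of any given tensor field. When we subtract the two expressions \eqref{bach} at $p$, the quadratic terms therefore cancel, and by \eqref{ricvar} so do the terms containing derivatives of the scalar curvature. What is left is
\[
2\left(\ol B_{ij}-B_{ij}\right)(p)=\partial_k\partial_k\left(-6(x^1)^2A_{ij}\right)=-12A_{ij},
\]
which is \eqref{var}.

\end{document}
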